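\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vp}{\varpi_{\E/\F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Improved Bounds for the Minimal Length of\\ $r$-Minimal Rank Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}---Let $\E/\F$ be a field extension of degree $m$, and let $\vp(k,r)$ be the minimal length of a $k$-dimensional $r$-minimal rank metric code. For finite $\E$, Xu, Kan and Han proved that $\vp(k,r)\leqslant mr+(r+1)(k-r-1)+1$. We show that for each $r\geqslant1$ and all but finitely many finite extensions with $m\geqslant r+3$, this bound can be lowered by one for every $k\geqslant r+2$. For minimal codes this gives the length $m+2k-4$. The new bound is attained in several infinite families. In particular, if $m=4$, then $\vp(k,1)=2k$ for every finite $\F$ and every $k\geqslant3$. We also prove a lower bound over arbitrary fields. It shows that for finite $\E$, fixed $r$ and $k=o(m^2)$, the difference $\vp(k,r)-(r+1)k$ has order exactly $m$. Hence the length $(r+1)k$, recently achieved for large $k$ by Giannoni, requires a dimension at least quadratic in $m$.

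\section{Introduction}

A linear code is minimal if the support of a non-zero codeword never contains the support of a codeword which is not proportional to it. In the rank metric, these codes were introduced by Alfarano, Borello, Neri and Ravagnani \cite{ABNR}, who identified them with linear cutting blocking sets and asked how short they can be. Over a finite extension $\E/\F$ of degree $m$ with $|\F|=q$, they placed the minimal length in dimension $k\geqslant2$ between $m+k-1$ and $m+2k-2$. Bartoli, Marino and Neri \cite{BMN} described minimality by the second generalized rank weight, and constructed $[8,4]$ minimal codes for $m=4$ and $q$ an odd power of $2$. Minimal $[m+2,3]$ codes were obtained under arithmetic conditions on $m$ and $q$ in \cite{ABNR,LLMT}.

Xu, Kan and Han \cite{XKH} replaced codewords by $r$-dimensional subcodes, and studied the minimal length $\vp(k,r)$ of the resulting $r$-minimal codes. For finite $\E$ and $k\geqslant r+1$, they proved in \cite[Theorem 5.4]{XKH} that
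\begin{equation}\label{old}
\vp(k,r)\leqslant mr+k(r+1)-r^2-2r=mr+(r+1)(k-r-1)+1,
\end{equation}
and they showed that $\vp(k,1)=2k$ if $m=3$. Recently Giannoni \cite{G}, using the auxiliary field method of \cite{GN}, constructed $r$-minimal codes of length $(r+1)k$ for all sufficiently large $k$ when $1\leqslant r\leqslant m-2$ and $\gcd(m,r+1)=1$. He deduced that $\vp(k,1)=2k$ for odd $m\geqslant3$ and large $k$. He obtained the same value for $m=4$ when $4\mid k$ and $q$ is an odd power of $2$. As far as we know, (\ref{old}) has remained the best upper bound that applies to all $k$.

We improve (\ref{old}) for all $k\geqslant r+2$ simultaneously, and we limit the size of any further improvement. The results are arranged as follows.

In Section 3, we prove for an arbitrary extension of degree $m$ that
$$\vp(k,r)\geqslant\frac{m(r+1)(k-r)}{m+r}+\frac{r(mr+1)}{2(r+1)}$$
(Theorem \ref{thm:lower}). Thus, for fixed $r\geqslant1$ and $k=o(m^2)$, the term of order $m$ in (\ref{old}) is necessary. For example, a minimal $[2k,k]$ code can exist only if $k>m^2/8$ (Corollary \ref{cor:lower}). The lower bounds $m+k-1$ of \cite{ABNR} and $2k$ of \cite{G} allow such a code for every $k\geqslant m-1$.

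In Section 4, we prove our main result (Theorem \ref{thm:main}): for each $r\geqslant1$ there is a constant $Q_r$ such that
$$\vp(k,r)\leqslant mr+(r+1)(k-r-1)$$
whenever $m\geqslant r+3$, $k\geqslant r+2$ and $Q_r\leqslant|\E|<\infty$. The constant depends on $r$ alone, so $q=2$ is included once $m$ is large. The inequality holds with no size condition for number fields, and for finite fields with $(m,r)=(4,1)$. It determines $\vp(k,r)$ in several infinite families (Theorem \ref{thm:four}, Corollary \ref{cor:exact}). At this length the expected number of obstructions to $r$-minimality in a random code exceeds $1$, so the union bound behind (\ref{old}) fails. We use a sieve when $k$ or $m$ is large (Sections 4.2 and 4.3), and a geometric argument for the remaining pairs $(m,k)$ (Section 4.4).

We do not determine $\vp(k,r)$ in general. Remark \ref{rem:open} states what is left open.

\section{Preliminaries}

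Throughout, $\E/\F$ is a field extension of finite degree $m$, and $r\geqslant1$. The notation $A\leqslant_{\K}X$ means that $A$ is a $\K$-subspace of $X$. For $A\subseteq\E^n$, we write $\widetilde A$ for the $\E$-span of $A$.

\subsection{Rank metric codes}

An $[n,k]$ code is a $k$-dimensional $\E$-subspace of $\E^n$. The \textit{rank support} $\chi(D)$ of $D\subseteq\E^n$ is the smallest $A\leqslant_\F\F^n$ with $D\subseteq\widetilde A$, and $\wt(D)\triangleq\dim_\F\chi(D)$. The weight of a single vector equals the dimension of the $\F$-span of its entries. The \textit{generalized rank weight} $\mathbf d_i(C)$ is the least weight of an $i$-dimensional subcode of $C$. The code $C$ is \textit{$r$-minimal} if $\chi(D')\subseteq\chi(D)$ implies $D'=D$ for all $r$-dimensional subcodes $D,D'$. We need the following facts, in which $D^\bot$ is the dual of $D$ for the standard inner product.

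\begin{lemma}[\cite{XKH}]\label{lem:known}
Let $k\geqslant r+1$.

{\bf(1)} For $D\leqslant_\E\E^n$, we have $\wt(D)=n-\dim_\F(D^\bot\cap\F^n)\leqslant m\dim_\E D$ (Lemma 2.1 and Corollary 2.1 there).

{\bf(2)} An $[n,k]$ code $C$ is $r$-minimal if and only if $\mathbf d_{r+1}(C)\geqslant mr+1$ (Theorem 4.4).

{\bf(3)} An $[n,k]$ $r$-minimal code exists if and only if $n\geqslant\vp(k,r)$, and $\vp(k,r)\geqslant(m-1)r+k$ (Proposition 5.1 and Corollary 5.1).

{\bf(4)} Let $m\geqslant2$. If $k\geqslant\lfloor\sqrt m\rfloor+2$, then $\vp(k,1)\geqslant m+k$. If $r\geqslant2$ and $k\geqslant r+2$, then $\vp(k,r)\geqslant(m-1)r+k+1$ (Corollary 5.3).
\end{lemma}

The next lemma is one of the Singleton bounds of Delsarte \cite{D}. Its proof works over any field.

\begin{lemma}\label{lem:singleton}
An $[n,k]$ code with $k\geqslant1$ has a non-zero word of weight at most $m+1-\lceil mk/n\rceil$.
\end{lemma}

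\begin{proof}
Let $d=m+1-\lceil mk/n\rceil\in\{1,\dots,m\}$, and choose $P\leqslant_\F\E$ of dimension $d$. Since $dn+mk>mn$, the code meets $P^n$ non-trivially.
\end{proof}

\subsection{Estimates for $q$-binomial coefficients}

Let $\bin_x(t,a)$ be the number of $a$-dimensional subspaces of $\F_x^t$, and let $\gamma(x)\triangleq\prod_{i\geqslant1}(1-x^{-i})^{-1}$. The function $\gamma$ decreases to $1$, with $\gamma(2)<3.5$ and $\gamma(32)<1.04$. For $0\leqslant a\leqslant t$, the product formula gives
\begin{equation}\label{bin}
\bin_x(t,a)\leqslant\gamma(x)x^{a(t-a)}\leqslant4x^{a(t-a)}.
\end{equation}
The space $\F_x^t$ has at most $x^{t^2}$ subspaces in total. If $\Lambda$ is a uniformly random $\nu$-dimensional subspace of $\F_x^t$ and $Z$ is a fixed $z$-dimensional subspace, then
\begin{equation}\label{contain}
\Pr(Z\subseteq\Lambda)=\prod_{i=0}^{z-1}\frac{x^\nu-x^i}{x^t-x^i}\leqslant x^{-z(t-\nu)}.
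\end{equation}

\section{Lower bounds for $\vp(k,r)$}

In this section $\E$ may be infinite. We pass repeatedly to residual codes, as in the proof of the Griesmer bound \cite{Gr}, and apply Lemma \ref{lem:singleton} at each step.

\begin{proposition}\label{prop:rec}
Let $k\geqslant r+1$, and suppose that an $[n,k]$ $r$-minimal code exists. Choose integers $k_i$ with $1\leqslant k_i\leqslant k-i$ for $0\leqslant i\leqslant r$, and define
$$w_0=0,\qquad t_i=\left\lceil\frac{mk_i}{n-w_i}\right\rceil-1,\qquad w_{i+1}=w_i+m-t_i.$$
Then $t_0+\dots+t_r\leqslant m-1$.
\end{proposition}

\begin{proof}
Let $C$ be such a code. We show by induction that $\mathbf d_i(C)\leqslant w_i\leqslant mi$ for $0\leqslant i\leqslant r+1$. This is clear for $i=0$. Assume it for some $i\leqslant r$. By (3) of Lemma \ref{lem:known},
$$n-w_i\geqslant m(r-i)+k-r\geqslant k-i.$$
Hence $0\leqslant t_i\leqslant m-1$ and $w_i<w_{i+1}\leqslant m(i+1)$.

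Choose $A\leqslant_\F\F^n$ of dimension $w_i$ with $\dim_\E(C\cap\widetilde A)\geqslant i$. If this inequality is strict, then $\mathbf d_{i+1}(C)\leqslant w_i$ and we are done. Otherwise, let $\psi:\F^n\to\F^{n-w_i}$ be a linear surjection with kernel $A$, extended $\E$-linearly. Then $\psi(C)$ is an $[n-w_i,k-i]$ code. By Lemma \ref{lem:singleton}, there is $c\in C$ such that $\psi(c)$ is non-zero of weight at most $m-t_i$. The subcode $(C\cap\widetilde A)+\E c$ has dimension $i+1$, and its support lies in the preimage of $\chi(\psi(c))$ in $\F^n$. This preimage has dimension at most $w_{i+1}$, which completes the induction.

Finally, (2) of Lemma \ref{lem:known} gives $mr+1\leqslant w_{r+1}=m(r+1)-\sum_it_i$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $k\geqslant r+1$,
$$\vp(k,r)\geqslant\frac{m(r+1)(k-r)}{m+r}+\frac{r(mr+1)}{2(r+1)}.$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:rec} with $n=\vp(k,r)$ and all $k_i=k-r$. The $w_i$ increase, so $t_0\leqslant\dots\leqslant t_r$. Therefore $t_0+\dots+t_{i-1}\leqslant i(m-1)/(r+1)$, that is, $w_i\geqslant i(mr+1)/(r+1)$. The mean $\overline w$ of $w_0,\dots,w_r$ is thus at least $r(mr+1)/(2r+2)$. By convexity,
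$$m+r\geqslant\sum_{i=0}^r(t_i+1)\geqslant\sum_{i=0}^r\frac{m(k-r)}{n-w_i}\geqslant\frac{m(k-r)(r+1)}{n-\overline w}.$$
Solving for $n$ gives the theorem.
\end{proof}

\begin{corollary}\label{cor:lower}
{\bf(1)} For every $k\geqslant r+1$,
$$\vp(k,r)-(r+1)k>\frac{r^2m}{2(r+1)}-r(r+1)\left(1+\frac km\right).$$
In particular, $\vp(k,r)>(r+1)k$ if $k\leqslant\frac{rm^2}{2(r+1)^2}-m$.

{\bf(2)} Suppose that a minimal $[2k,k]$ code exists, where $k\geqslant2$. Then $k\geqslant(m-1)^2/4$ if $m$ is odd, and $k\geqslant(m^2+4)/8$ if $m$ is even.
\end{corollary}

\begin{proof}
{\bf(1)} This follows from Theorem \ref{thm:lower}, since $\frac{m(k-r)}{m+r}-k=-\frac{r(m+k)}{m+r}$.

{\bf(2)} Take $(k_0,k_1)=(k,k-1)$ in Proposition \ref{prop:rec}, and let $d=\lfloor m/2\rfloor+1$. Then $t_0=m-d$ and $w_1=d$, so $t_1\leqslant d-1$. This means $m(k-1)\leqslant d(2k-d)$, or $(2d-m)k\geqslant d^2-m$, which is the assertion.
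\end{proof}

\begin{remark}\label{rem:order}
Let $\E$ be finite, fix $r$, and let $m\to\infty$ with $k=o(m^2)$. By (\ref{old}) and Corollary \ref{cor:lower},
$$\left(\frac{r}{2(r+1)}-o(1)\right)rm\leqslant\vp(k,r)-(r+1)k\leqslant rm.$$
Corollary \ref{cor:lower} also shows that, for fixed $r$, the dimension thresholds in \cite[Theorems 1.2 and 1.3]{G} must grow at least quadratically in $m$.
\end{remark}

\section{An upper bound for $\vp(k,r)$}

Throughout this section, we assume that $m\geqslant r+3$ and $k\geqslant r+2$, and we put
$$h\triangleq r+1,\qquad j\triangleq k-h,\qquad s\triangleq m-h,\qquad n\triangleq mr+hj,\qquad N\triangleq mk-n=m+js.$$
Thus $h,s\geqslant2$ and $j\geqslant1$. When $\E$ is finite, we write $q=|\F|$ and $Q=|\E|=q^m$. Our aim is an $[n,k]$ $r$-minimal code, and we start with three sufficient conditions. The second comes from the usual duality of evasive subspaces (see \cite{BCMT}).

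\begin{lemma}\label{lem:three}
An $[n,k]$ $r$-minimal code exists if any one of the following objects exists:

{\bf(1)} an $\E$-linear map $\Phi:\E^n\to\E^k$ such that $\dim_\E(\widetilde A\cap\ker\Phi)<rj$ for every $A\leqslant_\F\F^n$ of dimension $hj$;

{\bf(2)} a subspace $W\leqslant_\F\E^k$ of dimension at least $N$ such that $\dim_\F(W\cap H)<m$ for every $H\leqslant_\E\E^k$ of dimension $h$;

{\bf(3)} an $\F$-linear map $\Psi:\F^N\to\E^k$ which sends no $m$-dimensional $\F$-subspace into an $h$-dimensional $\E$-subspace.
\end{lemma}

\begin{proof}
It is enough to find a $k\times n$ matrix $G$ over $\E$, acting on column vectors, such that
\begin{equation}\label{goal}
\dim_\F\{x\in\F^n\mid Gx\in V\}<hj\quad\text{for every $V\leqslant_\E\E^k$ of dimension $j$.}
\end{equation}
Indeed, let $B$ be an $h$-dimensional space of row vectors of length $k$, and take $V=B^\bot$. By (1) of Lemma \ref{lem:known}, $\wt(BG)>n-hj=mr$, and hence $\dim_\E(BG)=h$. As $B$ is arbitrary, $G$ has rank $k$, and its row space is $r$-minimal by (2) of Lemma \ref{lem:known}.

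{\bf(1)} The matrix of $\Phi$ satisfies (\ref{goal}), because $hj-j=rj$.

{\bf(2)} We may assume that $\dim_\F W=N$. Compose the standard inner product of $\E^k$ with a non-zero $\F$-linear map $\E\to\F$, and let $\star$ denote orthogonal complements for the resulting non-degenerate form. Let the columns of $G$ be a basis of the $n$-dimensional space $W^\star$. For $V$ as in (\ref{goal}), $H=V^\star$ is an $\E$-subspace of dimension $h$, and
$$\dim_\F(W^\star\cap V)=mk-\dim_\F(W+H)=n-mh+\dim_\F(W\cap H)<hj.$$

{\bf(3)} Let $e=\dim_\F\ker\Psi$. The image of $\Psi$ has dimension $N-e$, and meets every $h$-dimensional $\E$-subspace in dimension less than $m-e$. Any $N$-dimensional $\F$-subspace containing it satisfies (2).
\end{proof}

\subsection{Extensions of degree four}

For $m=4$ we give a direct construction. Like those of \cite{GN,G}, it produces a subspace that is linear over an auxiliary field.

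\begin{theorem}\label{thm:four}
If $\E$ is finite and $m=4$, then $\vp(k,1)=2k$ for every $k\geqslant3$.
\end{theorem}

\begin{proof}
For length $2k-1$ and $(k_0,k_1)=(k,k-1)$, the recursion of Proposition \ref{prop:rec} gives $t_0=2$, $w_1=2$ and $t_1\geqslant2$. Hence $\vp(k,1)\geqslant2k$. Here $n=N=2k$, so it remains to construct $W$ as in (2) of Lemma \ref{lem:three}.

Write $\F_{q^2}=\F(\zeta)$ and $\E=\F_{q^2}(\omega)$, where $\omega^2=\alpha\omega+\beta$ with $\alpha,\beta\in\F_{q^2}$. Let $\PP=\F_{q^k}$ and $R=\PP\otimes_\F\F_{q^2}=\PP\oplus\zeta\PP$. A bar denotes the involution of $R$ which fixes $\PP$ and sends $\zeta$ to $\zeta^q$. Put $\varepsilon=\zeta-\bar\zeta$ and $c=(\alpha-\bar\alpha)/\varepsilon\in\F$.

The map $x\mapsto x^2-cx$ takes at least $q^k/2$ values on $\PP$. Fewer than $2q^{\lfloor k/2\rfloor}\leqslant q^k/2$ elements fail to generate $\PP$ over $\F$. So we can choose $x\in\PP$ such that $g\triangleq x^2-cx$ satisfies $\F(g)=\PP$. With $y=\zeta x$, set
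$$M=\begin{pmatrix}y&\beta+\alpha y-y^2\\1&\alpha-y\end{pmatrix}.$$
This matrix has trace $\alpha$ and determinant $-\beta$, so $M^2=\alpha M+\beta I$. Letting $\omega$ act as $M$ makes $R^2$ a $k$-dimensional $\E$-vector space. Take $W=\PP^2$, which has $\F$-dimension $2k$. The matrix $\Theta=\varepsilon^{-1}(M-\bar M)$ is triangular with diagonal entries $x$ and $c-x$. Therefore
\begin{equation}\label{theta}
\Theta^2-c\Theta=gI.
\end{equation}

Suppose that $H$ is a $2$-dimensional $\E$-subspace and that $A=H\cap W$ has $\F$-dimension at least $4$. Since $R^2=W\oplus\zeta W$, we get $\dim_\F A=4$ and $H=A\oplus\zeta A=\bar H$. So $H$ is invariant under $\bar M$ as well as $M$, and by (\ref{theta}) it is invariant under $g$. Thus $A$ is a $\PP$-subspace. This forces $k=4$, $A=\PP v$ and $H=Rv$ for some non-zero $v\in\PP^2$.

Write $Mv=\lambda v$ with $\lambda\in R$. Then $\bar Mv=\bar\lambda v$, and (\ref{theta}) gives $g=\xi(\xi-c)$, where $\xi=(\lambda-\bar\lambda)/\varepsilon$. As $k=4$, there is an $\F_{q^2}$-algebra homomorphism $\phi:R\to\E$. The elements $\phi(\lambda)$ and $\phi(\bar\lambda)$ are roots of $X^2-\alpha X-\beta$ and $X^2-\bar\alpha X-\bar\beta$ respectively, and both polynomials are irreducible over $\F_{q^2}$. Hence $\phi(\xi)$ has trace $c$ over $\F_{q^2}$, and $-\phi(g)$ is its norm. So $\phi(g)\in\F_{q^2}$, although $g$ has degree $4$ over $\F$. This contradiction completes the proof.
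\end{proof}

\subsection{A sieve lemma}

The following is a variant of Brun's sieve (see \cite[Chapter 8]{AS}). It requires only that dependent configurations be unlikely to exist, and needs no bound on their expected number.

\begin{lemma}\label{lem:sieve}
Let $(E_x\mid x\in\mathcal X)$ be a finite family of events, and write $E_I=\bigcap_{x\in I}E_x$. Let $0<p<1$, $\mu=p|\mathcal X|$, $\eta\geqslant0$ and $L\in\mathbb Z^+$. Suppose that certain subsets of $\mathcal X$, including $\emptyset$, are called good, and that $\Pr(E_I)=p^{|I|}$ for every good $I$. Put
$$\mathcal B(I)=\{x\in\mathcal X-I\mid I\cup\{x\}\text{ is not good}\}.$$
Assume that every good $I$ with $|I|<L$ satisfies
\begin{equation}\label{hyp}
p|\mathcal B(I)|\leqslant\eta,\qquad\Pr\Big(\bigcup_{x\in\mathcal B(I)}E_x\ \Big|\ E_I\Big)\leqslant\eta.
\end{equation}
Then the probability that no $E_x$ occurs is at least $(1-p)^{|\mathcal X|}-2\eta e^\mu-\mu^L/L!$.
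\end{lemma}

\begin{proof}
For good $I$ and $\mathcal F\subseteq\mathcal X-I$, let $f(I,\mathcal F)$ be the probability, given $E_I$, that no $E_x$ with $x\in\mathcal F$ occurs. Let $g_i(y)=2\eta\sum_{l<i}y^l/l!+y^i/i!$. We prove by induction on $i\in\{0,\dots,L\}$ that
$$\big|f(I,\mathcal F)-(1-p)^{|\mathcal F|}\big|\leqslant g_i(p|\mathcal F|)\quad\text{whenever }|I|=L-i.$$
The case $i=L$, $\mathcal F=\mathcal X$ gives the lemma. The case $i=0$ holds because $g_0=1$.

Let $i\geqslant1$, and write $\mathcal F'=\mathcal F-\mathcal B(I)=\{x_1,\dots,x_M\}$. By (\ref{hyp}), passing from $\mathcal F$ to $\mathcal F'$ changes each of $f(I,\mathcal F)$ and $(1-p)^{|\mathcal F|}$ by at most $\eta$. Splitting according to the first event that occurs, we have
$$f(I,\mathcal F')=1-p\sum_{l=1}^Mf(I\cup\{x_l\},\{x_1,\dots,x_{l-1}\}),\qquad(1-p)^M=1-p\sum_{l=1}^M(1-p)^{l-1}.$$
By induction, and since $g_{i-1}$ is non-decreasing, the total error is at most
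$$2\eta+p\sum_{l=1}^Mg_{i-1}(p(l-1))\leqslant2\eta+\int_0^{p|\mathcal F|}g_{i-1}(y)\,dy=g_i(p|\mathcal F|).$$
This completes the induction.
\end{proof}

\subsection{Large dimension or large extension degree}

In this subsection, $\E$ is finite and $m\geqslant5$. Put
$$\Delta\triangleq mr-h^2,\qquad\theta\triangleq\frac1{20h^2}.$$
We have $\Delta\geqslant m/5$. Indeed, $\Delta-m/5$ increases with $m$, and it is non-negative at $m=\max\{5,r+3\}$.

We treat two random models together. They differ by exchanging the roles of $\E$ and $\F$, and their parameters are as follows.
$$\begin{array}{c|cccccccc|cc}
\text{Model}&\K&\LL&u&v&t&a&\nu&\rho&b&\Omega\\\hline
\mathrm I&\F&\E&1&m&n&hj&rj&k&j&j^2\Delta\\
\mathrm{II}&\E&\F&m&1&k&h&m&n&mr&m\Delta
\end{array}$$
In both models $|\K|=q^u$, $|\LL|=q^v$, $uv=m$ and $a\geqslant2$. Direct substitution gives
\begin{equation}\label{ident}
b=ua-\nu,\qquad\Omega=v\nu b-ua^2,\qquad ua(t-a)=v\nu(\rho-b),\qquad v(\rho-b)\geqslant t-a.
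\end{equation}
From $\Delta\geqslant m/5$ we also get
\begin{equation}\label{ineq}
\frac{\Omega}{4a}\geqslant m\nu\theta,\qquad\frac{\Omega}{4a}\geqslant\frac m{20h}.
\end{equation}

For $A\leqslant_\K\K^t$, we regard $\widetilde A\subseteq\E^t$ as an $\LL$-vector space, of dimension $u\dim_\K A$. In Model II, $\widetilde A$ is simply $A$. A $\K$-linear map between such subspaces extends uniquely to an $\E$-linear map between their spans. Taking spans commutes with intersections, images and kernels.

\begin{definition}
A candidate is a pair $(A,\Lambda)$, where $A\leqslant_\K\K^t$ has dimension $a$ and $\Lambda\leqslant_\LL\widetilde A$ has dimension $\nu$. It is stable if
$$\dim_\K P-\frac a\nu\dim_\LL(\widetilde P\cap\Lambda)\geqslant\theta\quad\text{for every $\K$-subspace $P$ with $\{0\}\neq P\subsetneqq A$.}$$
Two candidates $(A,\Lambda)$ and $(A',\Lambda')$ are close if some $\K$-isomorphism $g:A'\to A$ satisfies $\dim_\LL(\Lambda\cap g\Lambda')>\nu-\theta\nu/a$. A set of candidates $(A_i,\Lambda_i)$ is good if its members are stable, no two of them are close, and the sum of the $A_i$ is direct.
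\end{definition}

We first show that unstable and close candidates are rare.

\begin{lemma}\label{lem:rare}
The proportion of candidates which are not stable is at most $16aQ^{-1/(20h)}$. The proportion which are close to a given candidate is at most $4Q^{-1/(20h)}$.
\end{lemma}

\begin{proof}
Fix $A$, and choose $\Lambda$ uniformly. Let $0<w<a$ and $\lambda=w/a$. Let $z$ be the least integer greater than $(w-\theta)\nu/a$, and write $z=\lambda\nu-y$, so that $y<\theta\nu/a$. If stability fails at a $w$-dimensional $P$, then $\Lambda$ contains a $z$-dimensional subspace of $\widetilde P$. By (\ref{bin}) and (\ref{contain}), the probability that this happens for some such $P$ is at most $16q^\sigma$, where
\begin{align*}
\sigma&=uw(a-w)+vz(uw-z)-vzb\\
&=-\lambda(1-\lambda)\Omega+vy\big(\lambda\nu+(1-\lambda)b\big)-vy^2.
\end{align*}
Here $\lambda(1-\lambda)\geqslant1/(2a)$ and $0<\lambda\nu+(1-\lambda)b\leqslant ua$. Hence (\ref{ineq}) gives $\sigma\leqslant-\Omega/(2a)+m\nu\theta\leqslant-m/(20h)$. Summing over $w$ proves the first assertion.

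For the second, let $z=\nu-y$ be the least integer greater than $\nu-\theta\nu/a$, so that $0\leqslant y<\theta\nu/a$. There are at most $q^{ua^2}$ isomorphisms $g$, and each $g\Lambda'$ has at most $4q^{vzy}$ subspaces of dimension $z$. Each of these lies in $\Lambda$ with probability at most $q^{-vzb}$. The assertion follows, because
$$ua^2+vzy-vzb=-\Omega+vy(z+b)\leqslant-\Omega+m\nu\theta\leqslant-\frac m{20h}$$
by (\ref{ident}) and (\ref{ineq}).
\end{proof}

Next, we extend the stability inequality to direct sums.

\begin{lemma}\label{lem:sum}
Let $\{(A_i,\Lambda_i)\mid1\leqslant i\leqslant\ell\}$ be good, and let $O=\bigoplus_iA_i$ and $D=\bigoplus_i\Lambda_i$. For $P\leqslant_\K O$, put
$$\delta(P)\triangleq\dim_\K P-\frac a\nu\dim_\LL(\widetilde P\cap D).$$
If $0<\dim_\K P\leqslant a$ and $P$ is none of the $A_i$, then $\delta(P)\geqslant\theta$.
\end{lemma}

\begin{proof}
Let $\pi_i:O\to A_i$ be the projection. It maps $\widetilde P\cap D$ into $\widetilde{\pi_iP}\cap\Lambda_i$, and the kernel of this map is the intersection of $D$ with the span of $P\cap\ker\pi_i$. Therefore
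\begin{equation}\label{super}
\delta(P)\geqslant\delta(P\cap\ker\pi_i)+\delta(\pi_iP).
\end{equation}
By iteration, $\delta(P)\geqslant\sum_i\delta(P_i)$ for some $P_i\leqslant_\K A_i$ with $\sum_i\dim P_i=\dim P$. We have $\delta(\{0\})=\delta(A_i)=0$, and $\delta\geqslant\theta$ on the other subspaces of $A_i$. Thus $\delta$ is non-negative on all subspaces of $O$, and $\delta(P)\geqslant\theta$ if $0<\dim P<a$.

Now let $\dim P=a$ and $\delta(P)<\theta$. By (\ref{super}), each $\pi_iP$ is $\{0\}$ or $A_i$. Suppose that it is non-zero for two indices $i\neq l$. Then $g=\pi_l\circ(\pi_i|_P)^{-1}$ is an isomorphism $A_i\to A_l$. Moreover, $\Lambda_l\cap g\Lambda_i$ contains $\pi_l(\widetilde P\cap D)$, which has dimension $\nu-\delta(P)\nu/a>\nu-\theta\nu/a$. The two candidates would then be close. Hence only one projection is non-zero, and $P$ is one of the $A_i$.
\end{proof}

\begin{proposition}\label{prop:sieve}
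Suppose that, in one of the two models,
$$t-a\geqslant5000h^2a^2\qquad\text{and}\qquad Q\geqslant(10^7a)^{20h}.$$
Then an $[n,k]$ $r$-minimal code exists.
\end{proposition}

\begin{proof}
Choose an $\LL$-linear map $\Phi:\E^t\to\LL^\rho$ uniformly at random. Let $\mathcal X$ be the set of candidates, and for $x=(A,\Lambda)$ let $E_x$ be the event $\Phi(\Lambda)=\{0\}$. If no $E_x$ occurs, then in Model I the map $\Phi$ satisfies (1) of Lemma \ref{lem:three}, and in Model II the space $\ker\Phi$ satisfies (2). So it suffices to show that this has positive probability.

Let $p=q^{-v\nu\rho}$, which is at most $1/32$. Then $\Pr(E_I)=p^{|I|}$ for every good $I$. By (\ref{bin}) and (\ref{ident}),
$$\mu=p\,\bin_{q^u}(t,a)\bin_{q^v}(ua,\nu)\leqslant\gamma(q)\gamma(Q)\leqslant\gamma(2)\gamma(32)<3.7.$$
We verify (\ref{hyp}) with $L=16$ and $\eta=10^{-4}$. Let $I$ be good with $|I|\leqslant15$, and define $O,D,\delta$ as in Lemma \ref{lem:sum}.

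By (\ref{contain}), the proportion of candidates with $A\cap O\neq\{0\}$ is at most $|\K|^{15a-(t-a)}\leqslant2^{-100}$. Together with Lemma \ref{lem:rare}, this gives
$$p|\mathcal B(I)|\leqslant\mu\left(\frac{16a+60}{10^7a}+2^{-100}\right)<2\cdot10^{-5}.$$

Given $E_I$, the map $\Phi$ induces a uniformly random $\LL$-linear map on $\E^t/D$. We sort the candidates $(A,\Lambda)\in\mathcal B(I)$ by $P=A\cap O$, noting that $\widetilde A\cap D=\widetilde P\cap D$. The probabilities in the three cases below are conditional on $E_I$.

\textit{Case 1: $P=\{0\}$.} Each such event has probability $p$, so these events contribute less than $2\cdot10^{-5}$.

\textit{Case 2: $P=A_i$ for some $i$.} Then $A=A_i$ and $\Lambda\neq\Lambda_i$. If any such event occurs, then $\Phi$ is not injective on the $b$-dimensional space $\widetilde{A_i}/\Lambda_i$. This has probability at most $q^{-v(\rho-b)}\leqslant2^{-100}$, by (\ref{ident}). The total contribution is at most $15\cdot2^{-100}$.

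\textit{Case 3: any other $P$.} Let $w=\dim_\K P$ and $z=\dim_\LL(\widetilde P\cap D)$. Lemma \ref{lem:sum} gives $\delta(P)\geqslant\theta$, and in particular $z<\nu$. At most $4q^{u(a-w)(t-a)}$ spaces $A$ contain $P$. Fix one with $A\cap O=P$. If $E_{(A,\Lambda)}$ occurs for some $\Lambda$, then $\Phi$ kills a $(\nu-z)$-dimensional subspace of the $(ua-z)$-dimensional space $\widetilde A/(\widetilde A\cap D)$. This has probability at most $4q^{-v(\nu-z)(\rho-b)}$. By (\ref{ident}), the contribution of $P$ is at most
$$16q^{u(a-w)(t-a)-v(\nu-z)(\rho-b)}=16q^{-u(t-a)\delta(P)}\leqslant16q^{-250ua^2}.$$
Since $O$ has at most $q^{225ua^2}$ subspaces, this case contributes at most $16\cdot2^{-100}$.

Thus (\ref{hyp}) holds. Finally,
$$(1-p)^{|\mathcal X|}\geqslant e^{-\mu/(1-p)}>e^{-4}>0.018,\qquad2\eta e^\mu+\frac{\mu^{16}}{16!}<2\cdot10^{-4}e^4+\frac{4^{16}}{16!}<0.012,$$
and Lemma \ref{lem:sieve} completes the proof.
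\end{proof}

\subsection{Fixed parameters and large base fields}

In this subsection, $\E/\F$ is separable and $\Bbbk$ is an algebraic closure of $\F$. Let $\mathcal G$ be the affine space over $\F$ of all $\F$-linear maps $\Psi:\F^N\to\E^k$. Its dimension is $d\triangleq mkN$. Let
$$\mathcal Z\triangleq\mathrm{Gr}(m,N)\times\mathrm{Res}_{\E/\F}\mathrm{Gr}(h,k),\qquad\mathcal Y\triangleq\{(\Psi,A,H)\in\mathcal G\times\mathcal Z\mid\Psi(A)\subseteq H\},$$
where $\mathrm{Res}$ denotes Weil restriction. We have $\dim\mathcal Z=mjs+mhj=m^2j$, and $\mathcal Y$ is a vector subbundle of $\mathcal G\times\mathcal Z\to\mathcal Z$ of corank $m^2j$. So $\mathcal Y$ is smooth and geometrically irreducible of dimension $d$, and the projection $\pi:\mathcal Y\to\mathcal G$ is proper. By (3) of Lemma \ref{lem:three}, it suffices to show that $\pi$ is not surjective on $\F$-points. We do this through the fibre square of $\pi$, as in the theory of exceptional covers \cite{GTZ}. Related geometric methods are applied to the density of rank metric codes in \cite{ADKL}.

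Since $\E\otimes_\F\Bbbk\cong\Bbbk^m$, geometric points can be described by quiver representations (see \cite{S}). A \textit{representation of type $(x;y)$} consists of an $x$-dimensional $\Bbbk$-space $X_0$ and linear maps $X_0\to X_i$ to $y$-dimensional spaces $X_1,\dots,X_m$. A point of $\mathcal G(\Bbbk)$ is a representation $X$ of type $(N;k)$, and the fibre of $\pi$ over it consists of the subrepresentations $T$ of type $(m;h)$. A tangent vector to $\mathcal Z$ at $T$ is a family of linear maps $T_i\to X_i/T_i$, $0\leqslant i\leqslant m$. It is tangent to the fibre exactly when it is a homomorphism of representations. Hence
\begin{equation}\label{etale}
\text{$\pi$ is \'etale at $(X,T)$}\quad\Longleftrightarrow\quad\Hom(T,X/T)=\{0\}.
\end{equation}

\begin{lemma}\label{lem:hom}
{\bf(1)} There are representations $T$ of type $(m;h)$ and $S$ of type $(js;j)$ with $\Hom(T,S)=\{0\}$.

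{\bf(2)} If $l\geqslant0$ and $x\geqslant m+ls$, then every representation of type $(x;h+l)$ has a subrepresentation of type $(m;h)$.
\end{lemma}

\begin{proof}
{\bf(1)} Let $T_0=\Bbbk^m$, and let the $i$-th map of $T$ be the projection onto the coordinates $i,\dots,i+h-1$ modulo $m$. Let $S^\circ$ be the representation of type $(s;1)$ given by $m$ linear forms on $\Bbbk^s$, any $s$ of which are independent. Each standard basis vector of $T_0$ is killed by $s$ of the maps of $T$. Its image under a homomorphism $T\to S^\circ$ is then killed by $s$ of the forms, and so is zero. As the maps of $T$ are surjective, $\Hom(T,S^\circ)=\{0\}$. Take $S=(S^\circ)^{\oplus j}$.

{\bf(2)} By restricting to a subspace, we may assume that $x=m+ls$. The case $l=0$ is trivial. For $l\geqslant1$, apply (1) and (\ref{etale}) with $l$ in place of $j$. They show that the corresponding map $\pi$ is \'etale at $(T\oplus S,T)$. So it is dominant, and being proper it is surjective.
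\end{proof}

Let $\mathcal Z_2\subseteq\mathcal Z\times\mathcal Z$ be the open set of pairs in general position. These are the pairs whose intersection has type $(\alpha;\beta)$, where
$$\alpha=\max\{0,m-js\},\qquad\beta=\max\{0,h-j\}.$$
It misses the diagonal, since $\beta<h$. Let $\mathcal Y_2$ be its preimage in $\mathcal Y\times_{\mathcal G}\mathcal Y$. Let $\mathcal Y_2^\circ\subseteq\mathcal Y_2$ be the open set where $\pi$ is \'etale at both points. All these varieties are defined over $\F$.

\begin{lemma}\label{lem:pair}
The variety $\mathcal Y_2^\circ$ is non-empty and geometrically irreducible, of dimension $d$.
\end{lemma}

\begin{proof}
Over $\Bbbk$, the set $\mathcal Z_2$ is a single orbit of $\mathrm{GL}_N\times\mathrm{GL}_k^m$. So $\mathcal Y_2$ is a vector bundle over $\mathcal Z_2$, and it is geometrically irreducible.

Take $T$ and $S$ as in (1) of Lemma \ref{lem:hom}. We claim that there are subrepresentations $T'\subseteq T$ of type $(\alpha;\beta)$ and $S'\subseteq S$ of type $(m-\alpha;h-\beta)$. Note that $hs\geqslant h+s=m$.

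If $j\geqslant h$, then $\alpha=\beta=0$, and $S'$ exists by (2) of Lemma \ref{lem:hom}, because $js\geqslant m+(j-h)s$.

If $j<h$, then $h-\beta=j$ and $m-\alpha\leqslant js$, so any $(m-\alpha)$-dimensional subspace of $S_0$ gives an $S'$. When $j\geqslant2$, we have $m-js=h-(j-1)s\leqslant h-j$. Then $\alpha\leqslant\beta$, and any $\alpha$-dimensional subspace of $T_0$ gives a $T'$. When $j=1$, we have $(\alpha;\beta)=(h;h-1)$, and we need an $h$-dimensional subspace of $T_0$ on which all $m$ maps are singular. These are $m$ linear equations in the Pl\"ucker coordinates of $\mathrm{Gr}(h,m)$. This projective variety has dimension $hs\geqslant m$, so a solution exists. The claim is proved.

The subrepresentations $T$ and $T'\oplus S'$ of $T\oplus S$ now give a point of $\mathcal Y_2$. By (\ref{etale}), $\pi$ is \'etale at its first member. By symmetry, the open set where $\pi$ is \'etale at the second member is also non-empty. Since $\mathcal Y_2$ is irreducible, $\mathcal Y_2^\circ$ is non-empty. It is \'etale over $\mathcal G$, and so has dimension $d$.
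\end{proof}

\begin{proposition}\label{prop:geom}
An $[n,k]$ $r$-minimal code exists if $\F$ is finite and $q$ is sufficiently large in terms of $(m,k,r)$. It also exists if $\F$ is a number field.
\end{proposition}

\begin{proof}
Let $\F$ be finite. Counting the fibres over $\mathcal Z(\F)$ and using (\ref{bin}), we get
\begin{equation}\label{count}
|\mathcal Y(\F)|=\bin_q(N,m)\bin_Q(k,h)Q^{kN-mj}\leqslant\gamma(q)^2q^d.
\end{equation}
Embed the varieties above by Pl\"ucker and Segre coordinates. After a linear change of coordinates over $\Bbbk$, they are given by equations and inequations with integer coefficients that depend only on $(m,k,r)$. So their degrees, and those of their boundaries, are bounded independently of $q$.

By Lemma \ref{lem:pair} and the Lang--Weil estimate \cite{LW}, $|\mathcal Y_2^\circ(\F)|=q^d+O(q^{d-1/2})$, which is at least $q^d/2$ for large $q$. By B\'ezout's inequality, each fibre of $\pi$ has at most $C$ isolated points, where $C$ depends only on $(m,k,r)$. Hence at least $q^d/(2C^2)$ points of $\mathcal G(\F)$ have two or more preimages in $\mathcal Y(\F)$. If all $q^d$ points had a preimage, then we would have $|\mathcal Y(\F)|\geqslant(1+1/(2C^2))q^d$. For large $q$ this contradicts (\ref{count}).

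Now let $\F$ be a number field. By Lemma \ref{lem:pair}, $\pi$ is dominant and generically finite of degree at least $2$, and $\mathcal Y$ is geometrically irreducible. So $\pi(\mathcal Y(\F))$ is a thin subset of the affine space $\mathcal G(\F)$. It is a proper subset by Hilbert's irreducibility theorem \cite[Chapter 3]{Se}.

In both cases, (3) of Lemma \ref{lem:three} applies.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $r\geqslant1$, there is a constant $Q_r$ with the following property. Let $m\geqslant r+3$, and suppose that $\E$ is either a finite field with $|\E|\geqslant Q_r$ or a number field. Then, for every $k\geqslant r+2$,
\begin{equation}\label{new}
\vp(k,r)\leqslant mr+(r+1)(k-r-1).
\end{equation}
In particular, for $r=1$ we have $\vp(k,1)\leqslant m+2k-4$ for every $k\geqslant3$.
\end{theorem}

\begin{proof}
Number fields are covered by Proposition \ref{prop:geom}, and finite fields with $m=4$ by Theorem \ref{thm:four}. So let $\E$ be finite and $m\geqslant5$. Put $J=5000h^4$, and require that $Q_r\geqslant(10^7hJ)^{20h}$.

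If $j\geqslant J$, then Proposition \ref{prop:sieve} applies in Model II, where $a=h$ and $t-a=j$. If $j<J$ and $m\geqslant J^3$, then it applies in Model I, where $a=hj<hJ$ and $t-a=mr\geqslant J^3\geqslant5000h^2a^2$.

Only the finitely many pairs $(m,j)$ with $j<J$ and $m<J^3$ remain. There is a number $q_0\geqslant2$, depending only on $r$, such that Proposition \ref{prop:geom} applies to all of them when $q\geqslant q_0$. It is therefore enough to require also that $Q_r\geqslant q_0^{J^3}$.
\end{proof}

Comparing (\ref{new}) with (3) and (4) of Lemma \ref{lem:known} gives further exact values.

\begin{corollary}\label{cor:exact}
Let $\E$ be a number field, or a finite field with $|\E|\geqslant\max\{Q_1,Q_2\}$.

{\bf(1)} If $m\geqslant5$, then $\vp(4,2)=2m+3$.

{\bf(2)} If $4\leqslant m\leqslant8$, then $\vp(4,1)=m+4$.

{\bf(3)} If $m\geqslant4$, then $\vp(3,1)=m+2$.
\end{corollary}

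\begin{remark}\label{rem:open}
{\bf(1)} The conditions on $k$ and $m$ in Theorem \ref{thm:main} cannot be dropped, since (\ref{old}) is an equality for $k=r+1$ and for $(m,r)=(3,1)$ by \cite[Corollaries 5.1 and 5.4]{XKH}. Nor can (\ref{new}) be lowered by a further constant throughout its range, by Theorem \ref{thm:four} and Corollary \ref{cor:exact}. Theorem \ref{thm:four} extends the lengths found for $m=4$ in \cite{BMN,G} to all $q$ and all $k\geqslant3$. Part (3) of Corollary \ref{cor:exact} replaces the arithmetic conditions of \cite{ABNR,LLMT} by a condition on the size of $\E$.

{\bf(2)} For each $r$, we leave (\ref{new}) unproved for finitely many finite extensions. The constants $Q_r$ given by the proof are very large, and we have not tried to optimize them. The exact value of $\vp(k,r)$ also remains open in general. For finite $\E$, fixed $r$ and $k=o(m^2)$, Remark \ref{rem:order} determines its excess over $(r+1)k$ only up to a factor $2(r+1)/r+o(1)$.
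\end{remark}

\end{document}
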